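\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\begin{document}

\title{Holographic influence functional on arbitrary worldlines and sharp bounds on decoherence in quantum critical theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holographic influence functional of a heavy particle is obtained for an arbitrary mean trajectory, with no expansion in its velocity, acceleration or frequency. The environments are the conformal vacuum in any dimension, the two-dimensional conformal theory at any temperature, and the quantum critical theory with dynamical exponent $z=\infty$ at any temperature. In each case the noise kernel is a power of the solution of one linear second-order ordinary differential equation, and it obeys an exact KMS condition in a reparametrized time. In comoving variables the $n$th cumulant of the force is a polynomial of degree at most $n-2$ in the mean force, and the third cumulant is given explicitly. We then derive two sharp lower bounds on the decoherence in an interference experiment. They show that any acceleration raises the least attainable decoherence, and that recurrent acceleration destroys a sustained superposition at a nonzero rate. For an interferometer at rest, sharp bounds are obtained for every $z$.
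\end{abstract}

\maketitle

\section{Introduction}

A heavy particle in a strongly coupled medium is described holographically by the end of a string. The classical string gives the drag on the particle~\cite{drag}, and its fluctuations give the random force~\cite{brown}. Both are contained in the influence functional~\cite{FV}, which also determines how fast a superposition of two trajectories loses its coherence. Yeh, Hsiang and Lee~\cite{YHL} constructed this functional for quantum critical theories dual to the Lifshitz black hole
\be\label{lif}
ds^2=-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+r^2d\vec x^{\,2},\qquad T=\frac{z+3}{4\pi}\,r_h^z ,
\ee
for which we take $f=1-(r_h/r)^{z+3}$. They worked to quadratic order in the displacement from rest. For a path separation $2\ell_0$ and a flight time $2\tau_0$, they found a decoherence exponent proportional to $\ell_0^2/\tau_0^{2/z}$ at zero temperature and to $\ell_0^2\tau_0T^{1+2/z}$ at high temperature.

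Other work goes beyond small displacements from rest in several ways. The noise is known for constant velocity~\cite{trail,GKMN} and for uniform acceleration~\cite{CCGP,FGT}, and these results have been applied to decoherence~\cite{KLY} and to master equations~\cite{Takeda}. Quartic terms about rest and cubic terms about constant velocity were found in~\cite{Chak} and~\cite{BZ}. All zero-frequency cumulants at constant velocity were found in~\cite{RSW}. Each of these calculations expands about a stationary worldline.

For a general worldline, the classical string in anti-de Sitter space was found by Mikhailov~\cite{Mik}. He also gave the first-order variation of its induced metric, and noted that it distorts a wave running in the opposite direction. Its worldsheet is locally AdS$_2$~\cite{HS}, with Hawking temperature $a/2\pi$ when the acceleration has constant magnitude $a$~\cite{CP}. These results are our starting point. To our knowledge, the noise on a general worldline has not been obtained from them.

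Here we find coordinates that move with an arbitrary worldline and make the quadratic string action identical to that of the static string. This gives the noise kernel exactly in the mean motion, Eq.~(\ref{main}). It also reduces each higher cumulant to finitely many diagrams of the static string, and we evaluate the third, Eq.~(\ref{C3}). The construction applies at the two ends of the range of exponents, $z=1$ and $z=\infty$. As an application, we replace the two scaling laws of~\cite{YHL} by the sharp inequalities (\ref{B1}) and (\ref{B2}). These extend the decoherence effect of Danielson, Satishchandran and Wald~\cite{DSW} to motion that has no Killing horizon.

Section~\ref{ctp} sets up the closed-time-path expansion about a moving particle. The influence functional is derived in Sec.~\ref{hif} and applied to decoherence in Sec.~\ref{dec}. Section~\ref{end} contains concluding remarks. Two calculations are given in the appendices.

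\section{Closed-time-path formalism}\label{ctp}

Let $U[q]$ be the evolution operator of the environment when the particle follows a prescribed smooth worldline $q$. In the distant past the particle is at rest, and the environment is in the corresponding equilibrium state $\hat\rho$ of temperature $T\geq0$. The influence functional is
\be
\cF[q^+,q^-]={\rm Tr}\big(U[q^+]\,\hat\rho\,U[q^-]^\dagger\big)=e^{\cW+i\Phi}.
\ee
We write the two paths as
\be
q^\pm(\tau)=q(\tau)\pm\tfrac12\,\xi^i(\tau)\,e_i(\tau).
\ee
The separation $\xi$ is smooth and has compact support in an interval $I=(\tau_{\rm i},\tau_{\rm f})$, while the mean worldline $q$ is arbitrary. For $z=1$, $\tau$ is its proper time and $e_i$ is a Fermi--Walker frame, so that $\ddot q=a_ie_i$ and $\dot e_i=a_i\dot q$. For $z>1$, $\tau$ is the boundary time and $e_i$ is a fixed Cartesian frame. A dot denotes $d/d\tau$.

We expand in the separation only:
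\be\label{cum}
\ln\cF=\sum_{n\geq1}\frac{i^n}{n!}\int d\tau_1\cdots d\tau_n\,
C_{i_1\cdots i_n}(\tau_1,\dots,\tau_n)\,\xi^{i_1}(\tau_1)\cdots\xi^{i_n}(\tau_n).
\ee
At distinct times the coefficients are the Keldysh-ordered cumulants of the force $F_i$ along $q$. In particular $C_i$ is the mean force, and $C_{ij}$ is the noise kernel, or Hadamard function. Exchanging the two paths conjugates $\cF$. Hence $\Phi$ is odd and $\cW$ is even in $\xi$, and
\be\label{W2}
\cW=-\frac12\int d\tau\,d\tau'\,\xi^i(\tau)\,C_{ij}(\tau,\tau')\,\xi^j(\tau')+O(\xi^4).
\ee

On the gravity side we use the standard real-time prescription for a classical probe string~\cite{HSon,SvR},
\be\label{presc}
\ln\cF=i\,(S^+-S^-),\qquad S=-\cC\,({\rm area}-{\rm length}),
\ee
where $\cC$ is the string tension. The two worldsheets end on $q^\pm$, are joined at a late time, and obey the conditions of the initial state in the past. We take the solution that is perturbative in $\xi$. The length of the cutoff curve is subtracted to remove the bare mass of the particle, which does not affect $\cW$. The cutoff is then removed. The limit is finite and does not depend on the cutoff function~\cite{ren}.

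\section{Holographic influence functional}\label{hif}

We treat three environments together. Each is characterized by a dimension $\Delta=1+1/z$, a function $\cV(\tau)\geq0$ and a vector $j_i(\tau)$:
\be\label{table}
\begin{array}{llccc}
 & & \ \Delta\ & \cV & j\\ \hline
{\rm (a)} & z=1,\ T=0,\ \mbox{any dimension}\quad & 2 & a^2 & \dot a_i\\
{\rm (b)} & z=1,\ \mbox{any }T,\ 1+1\mbox{ dimensions}\quad & 2 & \ a^2+4\pi^2T^2\cosh2\vartheta\ & \ \dot a-2\pi^2T^2\sinh2\vartheta\\
{\rm (c)} & z=\infty,\ \mbox{any }T & 1 & \dot q^2+4\pi^2T^2 & -\dot q_i
\end{array}
\ee
Here $\vartheta$ is the rapidity relative to the bath. In all three cases we define $\psi$, a new time $u$ and a vector $w$ by
\be\label{psi}
\ddot\psi=\tfrac14\cV\,\psi,\qquad du=\frac{d\tau}{\psi^2},\qquad w_i=\psi^{2\Delta}j_i ,
\ee
with $\psi=e^{\pi T\tau}$ before the motion starts. Since $\cV\geq0$, $\psi$ stays positive, and $u$ is a good time coordinate throughout the motion. Its Schwarzian derivative is $\{u,\tau\}=-\cV/2$. In case (a), $u$ is the projective parameter of conformal curve theory~\cite{BE}.

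\subsection{Comoving coordinates}

In case (a) the bulk is anti-de Sitter space and $\cC=1/2\pi\alpha'$. In Appendix~\ref{appA} we construct coordinates $(u,\rho,Y^i)$ in which its metric is exactly
\be\label{g1}
ds^2=-(\rho^2+2\rho\,w\!\cdot\!Y)\,du^2+2\,du\,d\rho+\rho^2(dY+K\,du)^2,\qquad
K=(w\!\cdot\!Y)\,Y-\tfrac12Y^2w .
\ee
The surface $Y=0$ is Mikhailov's solution. At the boundary $\rho\to\infty$, a small $Y$ is a displacement $\psi^2Y^ie_i$ from the mean worldline. Before the motion starts, $w=0$ and $(u,\rho,Y)=(t-1/r,\,r,\,\vec x)$.

Case (b) reduces to case (a). The conformal map $y_\pm=-e^{-2\pi T(t\pm x)}/2\pi T$ takes the thermal state to the vacuum and the planar BTZ black hole to a region of AdS$_3$. It takes a particle at rest to an inertial one. In the vacuum, with null coordinates $y_\pm$ and proper time $\tau$, one has $\{y_\pm,\tau\}=\pm\dot a-a^2/2$. The definitions of case (a) can therefore be written as
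\be\label{cov}
\{u,\tau\}=\tfrac12\big(\{y_+,\tau\}+\{y_-,\tau\}\big),\qquad
w\,\dot u^2=\tfrac12\big(\{y_+,\tau\}-\{y_-,\tau\}\big).
\ee
By the chain rule for the Schwarzian, these equations hold for any parameter $\tau$. We choose the proper time in the thermal frame, where $\dot t\pm\dot x=e^{\pm\vartheta}$ and $a=\dot\vartheta$. Then
\be
\{y_\pm,\tau\}=\pm\dot a-\tfrac12a^2-2\pi^2T^2e^{\pm2\vartheta},
\ee
and (\ref{cov}) gives row (b) of (\ref{table}). A normal displacement and $d\tau$ acquire the same Weyl factor, so the displacement is again $\psi^2Y$. Thus (\ref{g1}) holds unchanged.

For case (c), set $R=zr^z-2\pi T$ and $X=z^{1-1/z}\vec x$ in (\ref{lif}), and let $z\to\infty$ at fixed $t,R,X,T$. In terms of the ingoing Eddington--Finkelstein time $\tau$,
\be
z^2ds^2\ \to\ -(R^2-4\pi^2T^2)\,d\tau^2+2\,d\tau\,dR+dX^2 .
\ee
We absorb the factor $z^2$ into the tension, keeping $\cC=1/(2\pi\alpha'z^2)$ fixed and large, and we measure $q$ and $\xi$ in the coordinate $X$. Now put $X=q(\tau)+Y$ and $\tilde R=R+\dot q\cdot Y$. The metric becomes
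\be
-(\tilde R^2-\cV)\,d\tau^2+2\,d\tau\,d\tilde R+dY^2+\big[2\tilde R\,\dot q\!\cdot\!Y-2\ddot q\!\cdot\!Y-(\dot q\!\cdot\!Y)^2\big]d\tau^2 .
\ee
With $\tilde R=\rho/\psi^2-2\dot\psi/\psi$ and (\ref{psi}), the first two terms equal $-\rho^2du^2+2\,du\,d\rho$. Writing $w'=dw/du$, we obtain
\be\label{g2}
ds^2=-\big[(\rho+w\!\cdot\!Y)^2-2w'\!\cdot\!Y\big]du^2+2\,du\,d\rho+dY^2 .
\ee

In both (\ref{g1}) and (\ref{g2}) the surface $Y=0$ is Poincar\'e AdS$_2$, with null coordinates $u$ and $v=u+2/\rho$. The initial state is specified before the motion starts, where $w=0$. At $T=0$ it is the Poincar\'e vacuum. At $T>0$ we have $u=-e^{-2\pi T\tau}/2\pi T$ at early times, and $v$ and $-1/u$ are the Kruskal coordinates of the static worldsheet. The Hartle--Hawking state is then the restriction of the same Poincar\'e vacuum~\cite{SS}. The initial condition in the variables $(u,\rho)$ is therefore the same in all cases.

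\subsection{The influence functional to all orders in the mean motion}

We describe the string by $Y(u,\rho)$ and write $Y_\rho=\partial_\rho Y$. Let $J=\partial_uY+K$ for $z=1$ and $J=\partial_uY$ for $z=\infty$. The area element is $\sqrt{-h}\,du\,d\rho$, where
\be\label{det}
-h=\begin{cases}
(1+\rho^2J\!\cdot\!Y_\rho)^2+\rho^2Y_\rho^2\,\big[\rho^2+2\rho\,w\!\cdot\!Y-\rho^2J^2\big], & z=1,\\
(1+J\!\cdot\!Y_\rho)^2+Y_\rho^2\,\big[(\rho+w\!\cdot\!Y)^2-2w'\!\cdot\!Y-J^2\big], & z=\infty .
\end{cases}
\ee
We fix $Y$ on the cutoff surface $\rho=\rho_b$. Up to terms that vanish as $\rho_b\to\infty$, the length element there is
\be\label{len}
\Big[\rho_b\sqrt{1-J^2}+\frac{w\!\cdot\!Y}{\sqrt{1-J^2}}\Big]du\quad(z=1),\qquad
(\rho_b+w\!\cdot\!Y)\,du\quad(z=\infty).
\ee
The boundary values on the two branches are
\be\label{eta}
Y^\pm=\pm\tfrac12\eta+O(\xi^2),\qquad \eta=\psi^{2-2\Delta}\,\xi ,
\ee
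and the $O(\xi^2)$ term is the same on both.

Equation (\ref{det}) has no term linear in $Y$, so $Y=0$ is a solution. The only linear term in the action comes from (\ref{len}). It contributes $i\cC\int du\,w\cdot\eta=i\cC\int d\tau\,j\cdot\xi$ to $\ln\cF$. The mean force is thus $C_i=\cC j_i$. In case (a) this is the Abraham--Lorentz--Dirac force that corresponds to the energy loss found in~\cite{Mik}.

The quadratic part of the action is
\be\label{S2}
S_2=-\cC\int du\,d\rho\,\rho^{2\Delta-2}\Big(\partial_uY\!\cdot\!Y_\rho+\tfrac12\rho^2Y_\rho^2\Big),
\ee
together with the boundary term $-\frac12\cC\rho_b\int du\,(\partial_uY)^2$ when $z=1$. \emph{It does not contain $w$.} The general solution is
\be\label{sol}
Y=A(u)+B(v)+(\Delta-1)\,\frac{A'(u)-B'(v)}{\rho}.
\ee
Varying $S_2$ on shell gives $\int du\,\Pi\cdot\delta Y$ at the boundary, with $\Pi=\cC(A'''-B''')$ for $\Delta=2$ and $\Pi=-\cC(A'-B')$ for $\Delta=1$. For modes $e^{-i\omega u}$, both read $\Pi=i\cC\omega^{2\Delta-1}(A-B)$.

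Joining the two sheets at a late time sets $A^+=A^-$. The vacuum condition requires $B^+$ to contain only negative frequencies and $B^-$ only positive ones. The boundary condition is $A^\pm+B^\pm=\pm\eta/2$. These conditions give
\be\label{AB}
A^\pm(\omega)=\tfrac12\,{\rm sgn}(\omega)\,\eta(\omega),\qquad
B^\pm(\omega)=\tfrac12\big[\pm1-{\rm sgn}(\omega)\big]\eta(\omega).
\ee
Hence
\be\label{Wu}
i(S_2^+-S_2^-)=\frac i4\int du\,(\Pi^++\Pi^-)\cdot\eta=-\frac{\cC}{2}\int\frac{d\omega}{2\pi}\,|\omega|^{2\Delta-1}|\eta(\omega)|^2 .
\ee
The corresponding vacuum Wightman function is $2\cC\omega^{2\Delta-1}$ for $\omega>0$ and zero for $\omega<0$. In the time $u$ it equals $(\cC/\pi)\,\Gamma(2\Delta)\,[i(u_1-u_2)+0]^{-2\Delta}$.

To return to the physical time, we use $du\,\eta=d\tau\,\psi^{-2\Delta}\xi$ and define
\be\label{Ddef}
D(\tau,\tau')=\psi(\tau)\,\psi(\tau')\,\big[u(\tau)-u(\tau')\big].
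\ee
Both $\psi$ and $\psi u$ solve the first equation of (\ref{psi}). We conclude that, on an arbitrary worldline,
\be\label{main}
\boxed{\begin{gathered}
\langle F_i(\tau)F_j(\tau')\rangle_c=\frac{\cC\,\Gamma(2\Delta)}{\pi}\,\frac{\delta_{ij}}{[\,iD(\tau,\tau')+0\,]^{2\Delta}},\\
\partial_\tau^2D=\tfrac14\cV(\tau)\,D,\qquad D\big|_{\tau=\tau'}=0,\qquad\partial_\tau D\big|_{\tau=\tau'}=1 .
\end{gathered}}
\ee
The noise kernel $C_{ij}$ is the real part of this correlator. Equation (\ref{main}) is the central result of this paper.

Reparametrized correlators of this form are familiar from nearly AdS$_2$ gravity and from the AdS$_2$ string~\cite{MSY,GKO}. Here the reparametrization is fixed by the motion of the particle. The noise is isotropic in the frame $e_i$, whatever the direction of the acceleration. It depends on the whole worldline between $\tau'$ and $\tau$, and on no other part of it. For a charge in the free electromagnetic vacuum, by contrast, only the positions and velocities at the two times enter.

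Known results follow when $\cV$ is constant, since then $D=(2/\sqrt{\cV})\sinh[\sqrt{\cV}(\tau-\tau')/2]$. For $\cV=0$ we recover the vacuum kernel of~\cite{YHL}, and for uniform acceleration that of~\cite{FGT}. For constant speed $\mathsf v$ in case (b), the temperature measured in laboratory time is $T\sqrt{1+\mathsf v^2}$. This agrees with the general trailing-string formula of~\cite{GKMN}.

Equations (\ref{det}) and (\ref{len}) also control all higher orders in the separation. Give each monomial a weight equal to its degree in $Y$ minus its degree in $w$, with derivatives not affecting the degrees. Then $J$ and $Y_\rho$ have weight one, while $w\cdot Y$ and $w'\cdot Y$ have weight zero. Apart from the constant and linear terms, every monomial in the action contains at least two factors of $J$ or $Y_\rho$. A vertex with $n_\alpha$ legs therefore carries at most $n_\alpha-2$ powers of $w$.

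The term of order $n$ in the on-shell action is a finite sum of tree diagrams, and each of them has $\sum_\alpha(n_\alpha-2)=n-2$. Their propagators follow from (\ref{S2}) and are independent of $w$. The action is also even under $(Y,w)\to(-Y,-w)$. It follows that, for $n\geq2$, the part of $\ln\cF$ of order $n$ in $Y^\pm$ is a polynomial functional of $w$ with degrees $n-2,n-4,\dots$. The nonlinear terms in (\ref{eta}) are local in time, so they affect the cumulants only at coincident times. At distinct times,
\be\label{poly}
C_{i_1\cdots i_n}(\tau_1,\dots,\tau_n)=\tilde C_{i_1\cdots i_n}(u_1,\dots,u_n)\prod_{b=1}^n\psi(\tau_b)^{-2\Delta},\qquad \deg_w\tilde C\leq n-2 .
\ee
The expansion in the mean motion is an infinite series in the laboratory variables, but in the comoving ones it terminates. The third cumulant, which is linear in $w$, is evaluated for $z=1$ in Appendix~\ref{appB}.

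\section{Quantum decoherence along an arbitrary worldline}\label{dec}

We consider the interference experiment of~\cite{YHL}, now carried along an arbitrary mean trajectory. Two narrow wave packets are guided along $q^\pm$ and recombined. The environment shifts the fringes by $\Phi$ and reduces their contrast by the factor $e^{\cW}$.

Every term in (\ref{cum}) is proportional to the large tension $\cC$. For a fixed mean worldline and a fixed shape of $\xi$, the contrast is therefore lost when $\xi\sim\cC^{-1/2}$. At that separation the $O(\xi^4)$ term in (\ref{W2}) is of order $1/\cC$, like the worldsheet loops that we neglect. The quadratic term thus describes the entire loss of contrast at strong coupling, and $\cW$ denotes this term from now on. No such argument restricts the mean motion, which is why it must be kept exactly.

We can add a fourth case to (\ref{table}). Case (d) has any finite $z\geq1$, $T=0$, and the mean position at rest. Its Hadamard function is known to be $\cC|\omega|^{2\Delta-1}$, with~\cite{KLY}
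\be\label{Cz}
\Delta=1+\frac1z,\qquad \cC=\frac{1}{2\alpha'\,(2z)^{2/z}\,\Gamma(\frac12+\frac1z)^2}.
\ee
(The factor $(2z)^{2/z}$ appears as $(2z)^{z/2}$ in~\cite{YHL}.) Hence (\ref{main}) holds with $\cV=0$. At $z=1$, Eq.~(\ref{Cz}) is the tension $1/2\pi\alpha'$ of cases (a) and (b).

On the interval $I$ we introduce a time $\theta$, which runs over the whole real line:
\be\label{kappa}
e^\theta=\frac{u-u(\tau_{\rm i})}{u(\tau_{\rm f})-u},\qquad
\kappa(\tau)\equiv\frac{d\theta}{d\tau}=\frac{D(\tau_{\rm f},\tau_{\rm i})}{D(\tau_{\rm f},\tau)\,D(\tau,\tau_{\rm i})}.
\ee
Since $\psi=\dot u^{-1/2}$, the expression (\ref{Ddef}) is invariant under M\"obius transformations of $u$. Replacing $u$ by $e^\theta$ gives
\be
D(\tau,\tau')=\frac{2\sinh\frac12(\theta-\theta')}{\sqrt{\kappa(\tau)\kappa(\tau')}} .
\ee
The two-point function of $\kappa^{-\Delta}F$ is therefore stationary in $\theta$. Shifting the contour by $-i\pi$, we find its spectrum,
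\be\label{KMS}
\frac{\cC\,\Gamma(2\Delta)}{\pi}\,e^{\pi\nu}\int\frac{d\theta\;e^{i\nu\theta}}{(2\cosh\frac\theta2)^{2\Delta}}
=\frac{\cC}{\pi}\,e^{\pi\nu}\,|\Gamma(\Delta+i\nu)|^2 .
\ee
This obeys the KMS condition with period $2\pi$. The periodicity on which the equilibrium construction of~\cite{YHL} rests thus survives arbitrary driving, with a local temperature $T_{\rm eff}(\tau)=\kappa(\tau)/2\pi$. For $\cV=0$ this is the temperature of an observer with a finite lifetime~\cite{MR}.

The dependence of $\kappa$ on the motion is displayed by the variational formula
\be\label{var}
\kappa(\tau)=\min_\varphi\int_I d\tau'\,\Big(\dot\varphi^2+\tfrac14\cV\varphi^2\Big),\qquad
\varphi(\tau_{\rm i})=\varphi(\tau_{\rm f})=0,\quad\varphi(\tau)=1 .
\ee
Indeed, the minimizer is $D(\tau',\tau_{\rm i})/D(\tau,\tau_{\rm i})$ for $\tau'<\tau$ and $D(\tau_{\rm f},\tau')/D(\tau_{\rm f},\tau)$ for $\tau'>\tau$. Integration by parts shows that the minimum is the drop of $\dot\varphi$ at $\tau$. This equals (\ref{kappa}) because the Wronskian is constant. The minimizer is positive inside $I$, so $\kappa$ increases strictly with $\cV$. It decreases when $I$ is enlarged.

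Let $\chi(\theta)=\kappa^{\Delta-1}\xi$, with Fourier transform $\chi(\nu)$. Symmetrizing (\ref{KMS}) and using $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$, we obtain the decoherence functional
\be\label{Wnu}
\cW=-\frac{\cC}{2}\int\frac{d\nu}{2\pi}\,m(\nu)\,|\chi(\nu)|^2,\qquad
m(\nu)=\left|\frac{\Gamma(\Delta+i\nu)}{\Gamma(\frac12+i\nu)}\right|^2 .
\ee
Two bounds follow. First, the product formula for the gamma function gives
\be
m(\nu)=\frac{\Gamma(\Delta)^2}{\pi}\prod_{k\geq0}\frac{1+\nu^2/(k+\frac12)^2}{1+\nu^2/(k+\Delta)^2}\ \geq\ \frac{\Gamma(\Delta)^2}{\pi}.
\ee
By Parseval's theorem, in all four cases
\be\label{B1}
-\cW\ \geq\ \frac{\cC\,\Gamma(\Delta)^2}{2\pi}\int_I d\tau\,\kappa(\tau)^{1+2/z}\,|\xi(\tau)|^2 .
\ee
The ratio of the two sides tends to one for $\chi(\theta)=\chi_0(\epsilon\theta)$ as $\epsilon\to0$.

Second, the Cauchy--Schwarz inequality gives $|\chi(\theta)|^2\leq(-2\cW/\cC)\int d\nu/(2\pi m)$. Euler's beta integral reads
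\be
\frac{\Gamma(\frac12+i\nu)}{\Gamma(\Delta+i\nu)}=\frac{1}{\Gamma(\Delta-\frac12)}\int_0^\infty ds\,e^{-i\nu s}\,e^{-s/2}(1-e^{-s})^{\Delta-3/2}.
\ee
For $\Delta>1$, Parseval's theorem then yields $\int d\nu/(2\pi m)=[(2\Delta-2)\,\Gamma(\Delta-\frac12)^2]^{-1}$. The gamma function cancels against the one in (\ref{Cz}). In cases (a), (b) and (d) we find
\be\label{B2}
-\cW\ \geq\ \frac{|\xi(\tau)|^2}{2\alpha'z}\left(\frac{\kappa(\tau)}{2z}\right)^{2/z}\qquad\mbox{for every }\tau\in I .
\ee
Equality holds for $\chi(\nu)\propto e^{i\nu\theta(\tau)}/m(\nu)$. The form (\ref{Wnu}) defines a norm equivalent to that of the Sobolev space $H^{\Delta-1/2}$, so this profile is a limit of smooth ones with compact support. Both bounds are therefore sharp for every mean worldline and every interval. The right side of (\ref{B2}) is the infimum of the decoherence over all experiments in $I$ that reach a given separation at the time $\tau$.

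\subsection{Zero temperature}

Consider first an interferometer at rest, open during $I=(-\tau_0,\tau_0)$, with $|\xi(0)|=2\ell_0$. Then $\kappa(0)=2/\tau_0$, and for every finite $z\geq1$
\be\label{opt}
\inf(-\cW)=\frac{2\ell_0^2}{\alpha'z}\,(z\tau_0)^{-2/z}.
\ee
The same constant follows from Boggio's Green function for the fractional Laplacian on an interval~\cite{DG}. The logarithmic derivative of (\ref{opt}) with respect to $z$ is $[2\ln(z\tau_0)-z-2]/z^2$. In the units of (\ref{lif}), raising $z$ therefore helps only if $z+2>2\ln(z\tau_0)$. This qualifies the suggestion of~\cite{YHL} that a larger exponent reduces decoherence. It is consistent with the slower recovery of coherence at large $z$ noted in~\cite{KLY}.

For $z=1$ and arbitrary motion, write $1/\alpha'=\sqrt\lambda$, where $\lambda$ is the 't~Hooft coupling. The bounds become
\be\label{z1}
-\cW\geq\frac{\sqrt\lambda}{4\pi^2}\int_Id\tau\,\kappa^3|\xi|^2,\qquad
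-\cW\geq\frac{\sqrt\lambda}{8}\,\kappa(\tau)^2|\xi(\tau)|^2 .
\ee
Here $\cV=a^2$ in (\ref{var}). At fixed proper times $\tau_{\rm i},\tau,\tau_{\rm f}$, any acceleration during the experiment thus strictly raises the least attainable decoherence.

This cost cannot be removed by making the experiment longer. Suppose that $a^2\geq a_0^2$ on an interval of length $\delta$ that lies within a proper time $L$ of $\tau$. A trial function in (\ref{var}) either stays above $1/2$ on that interval, or falls to $1/2$ within a time $L$. Hence, for every $I$,
\be
\kappa(\tau)\geq\min\Big(\frac{a_0^2\,\delta}{16},\ \frac1{4L}\Big).
\ee
If such intervals recur with bounded gaps, $\kappa$ is bounded below uniformly. By the first inequality in (\ref{z1}), $-\cW$ then grows at least linearly with the time for which a given separation is held. Linear growth was found for Killing horizons in~\cite{DSW}, and related to local thermal noise in~\cite{WDC}. Here it requires neither stationary nor periodic motion.

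As an example with no stationarity, take the pulse $a=\beta b/[\pi(\tau^2+b^2)]$, which changes the rapidity by $\beta$. Its tails outside $I$ may be cut off without affecting the result. Put $\tau=b\tan\phi$ and $\mu^2=1-\beta^2/4\pi^2$. Then $\psi\cos\phi$ is a harmonic oscillation of frequency $\mu$ in $\phi$, so
\be
D=\frac{b\,\sin\mu(\phi-\phi')}{\mu\cos\phi\cos\phi'} .
\ee
As $I$ grows to the whole line, $\kappa(0)$ decreases to $(2\mu/b)\cot(\pi\mu/2)$. Over experiments of any duration,
\be
\inf(-\cW)=\frac{\sqrt\lambda}{2}\,\frac{|\xi(0)|^2}{b^2}\,\mu^2\cot^2\frac{\pi\mu}{2}.
\ee
This holds for all $\beta$, with $\mu$ imaginary when $\beta>2\pi$. It is of order $\beta^4$ for a weak pulse and approaches $\sqrt\lambda\,a(0)^2|\xi(0)|^2/8$ for a strong one.

\subsection{Finite temperature}

If $\cV\geq k^2$ on $I$, the integrand of (\ref{var}) is at least $k|\varphi\dot\varphi|$, and so $\kappa\geq k$. In cases (b) and (c) we have $\cV\geq4\pi^2T^2$, with equality throughout $I$ only for a particle at rest in the bath. Equation (\ref{B1}) then reads
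\be\label{Teff}
-\cW\ \geq\ \frac{\cC}{2\pi}\int_Id\tau\,\big(2\pi T_{\rm eff}\big)^{1+2/z}|\xi|^2,\qquad T_{\rm eff}(\tau)\geq T .
\ee
The high-temperature law of~\cite{YHL} thus becomes an inequality that holds for every temperature and every mean trajectory. Motion through the bath can only raise $T_{\rm eff}$.

For an interferometer at rest there is a corresponding bound for every $z$ and $T>0$, although the mode functions are not known explicitly. In terms of $dr_*=dr/(r^{z+1}f)$, the mode equation of the static string in (\ref{lif}) is
\be
\partial_*(r^2\partial_*X)+\omega^2r^2X=0 .
\ee
Let $X\to e^{-i\omega r_*}$ at the horizon, and let $r_b$ be the radial cutoff. Conservation of the flux $r^2\,{\rm Im}(X^*\partial_*X)$ and the fluctuation-dissipation relation~\cite{YHL} give the Hadamard function
\be
G_H(\omega)=\frac{\gamma\,\omega\coth(\omega/2T)}{|X(r_b)|^2},\qquad\gamma=\frac{r_h^2}{2\pi\alpha'} .
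\ee
We bound $X$ by the classical argument of Sonin and P\'olya. For any phase $\phi$, consider the real solution $X_\phi={\rm Re}(e^{i\phi}X)$ and the function $E=X_\phi^2+(\partial_*X_\phi)^2/\omega^2$. This function tends to one at the horizon, and
\be
\partial_*E=-\frac{4\,\partial_*r}{r\,\omega^2}\,(\partial_*X_\phi)^2\leq0 .
\ee
Hence $|X_\phi|\leq1$ for every $\phi$, which means $|X|\leq1$. Since $\omega\coth(\omega/2T)\geq2T$, we obtain $G_H\geq2T\gamma$ and
\be\label{allz}
-\cW\ \geq\ \frac{T}{2\pi\alpha'}\left(\frac{4\pi T}{z+3}\right)^{2/z}\int dt\,|\xi(t)|^2 .
\ee
Equality is approached for slowly varying $\xi$, because $X\to1$ as $\omega\to0$.

\section{Concluding remarks}\label{end}

We have obtained the holographic influence functional as an expansion in the separation of the two paths, with coefficients that are exact in their mean. The noise kernel is (\ref{main}), the higher cumulants have the polynomial form (\ref{poly}), and for $z=1$ the third is (\ref{C3}). The noise is exactly thermal in the time $\theta$. Its local temperature is given by a variational problem and fixes the least decoherence that an interferometer on the given worldline can achieve.

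The results hold for a heavy probe at leading order in the inverse string tension. The exact treatment of the mean motion is limited to the three environments of (\ref{table}). For $1<z<\infty$, and for conformal plasmas in more than one spatial dimension, waves on the string are scattered back toward the boundary and our construction does not apply. There we have only the bounds for an interferometer at rest. The metrics (\ref{g1}) and (\ref{g2}) may serve as starting points for expansions in $z-1$ and $1/z$ that remain exact in the trajectory.

\appendix

\section{Comoving coordinates in anti-de Sitter space}\label{appA}

Anti-de Sitter space is the quadric $Z^2\equiv-Z^+Z^-+Z^\mu Z_\mu=-1$, with Poincar\'e coordinates $Z=r\,(1,\ x^2+r^{-2},\ x^\mu)$. Let $P=(1,q^2,q^\mu)$ and $n=(0,2,0)$. For a Minkowski vector $b$ along the worldline, let $\hat b=(0,2q\cdot b,b^\mu)$. The only nonzero products among these vectors are $P\cdot n=-1$ and $\hat b\cdot\hat c=b\cdot c$. Differentiation gives
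\be
\dot P=\hat{\dot q},\qquad \ddot P=a_i\hat e_i-n,\qquad \frac{d\hat e_i}{d\tau}=a_i\dot P .
\ee
The vectors $N_i=\hat e_i-a_iP$ are therefore orthonormal, are orthogonal to $P,\dot P,\ddot P$, and obey $\dot N_i=-\dot a_iP$.

Put $p=P/\psi^2$ and $\sigma=\dot\psi/\psi$, and let a prime denote $d/du$. Then
\be
p'=\dot P-2\sigma P,\qquad p''=\psi^2\big(\ddot P-2\sigma\dot P-2\dot\sigma P\big).
\ee
By (\ref{psi}), $p''^2=\psi^4(a^2-4\sigma^2-4\dot\sigma)=0$. Thus $p,p',p'',N_i$ form a basis whose only nonzero products are
\be
p\cdot p''=1,\qquad p'^2=-1,\qquad N_i\cdot N_j=\delta_{ij}.
\ee
Differentiating $p\cdot p''$, $p'\cdot p''$ and $p''^2$ shows that $p'''$ is orthogonal to $p,p',p''$. Differentiating $p''\cdot N_i=0$ then fixes it:
\be
N_i'=-w_i\,p,\qquad p'''=w_iN_i,\qquad w_i=\psi^4\dot a_i .
\ee

We define the comoving coordinates by
\be
Z=\rho\,Q+p',\qquad Q=p+Y^iN_i-\tfrac12Y^2p'' .
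\ee
Since $Q^2=Q\cdot p'=0$, we have $Z^2=-1$. With $E_i=N_i-Y^ip''$, the vectors $Q,p',p'',E_i$ have the same products as $p,p',p'',N_i$. Moreover,
\be
\partial_uQ=p'-(w\!\cdot\!Y)\,p-\tfrac12Y^2w_iN_i=p'-(w\!\cdot\!Y)\,Q+K^iE_i ,
\ee
where we used $K\cdot Y=\frac12Y^2\,w\cdot Y$. It follows that
\be
dZ=(d\rho-\rho\,w\!\cdot\!Y\,du)\,Q+\rho\,du\,p'+du\,p''+\rho\,(dY^i+K^idu)\,E_i ,
\ee
and $dZ^2$ is the metric (\ref{g1}).

A boundary point is the ray of $Q$. To first order in $Y$ this is the ray of $P+\psi^2Y^i\hat e_i$, which represents the point $q+\psi^2Y^ie_i$. On $Y=0$ we have $x^\mu=q^\mu+\dot q^\mu/r$ with $r=\rho/\psi^2-2\sigma$, which is the solution of~\cite{Mik}.

The two sheets in (\ref{presc}) differ only in the causal past of the experiment, $v\leq u(\tau_{\rm f})$. In that region $r\geq-2\,\partial_\tau\ln D(\tau_{\rm f},\tau)$. This is positive, because $D(\tau_{\rm f},\tau)$ is positive and decreasing for $\tau<\tau_{\rm f}$. The part of the worldsheet that contributes therefore lies inside the original Poincar\'e patch.

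\section{The third cumulant}\label{appB}

Take $z=1$ and put $y=\rho Y$. By (\ref{det}), the cubic part of $\sqrt{-h}$ is
\be\label{cubic}
\rho^2K\!\cdot\!Y_\rho+\rho^3(w\!\cdot\!Y)\,Y_\rho^2=(w\!\cdot\!y)(\partial_\rho y)^2-\partial_\rho\Big[\frac{y^2\;w\!\cdot\!y}{2\rho}\Big].
\ee
The cubic on-shell action is obtained by evaluating the cubic terms on the linear solution. Let $\eta$ be a sum of three terms with disjoint supports, and keep the part that is linear in each. Where its source vanishes, the solution (\ref{sol}) falls off as $y\sim\rho^{-2}$. Elsewhere it grows at most as $\rho$. At each $u$ at least two of the three sources vanish. The total derivative in (\ref{cubic}) and the cubic part of (\ref{len}) therefore drop out, and the remaining integral converges at large $\rho$.

Now shrink the sources to $\eta=\sum_b\epsilon_b\,\delta(u-u_b)$, with $u_1<u_2<u_3$. For a unit source at $u_b$, Eq.~(\ref{AB}) gives $A=-i/[2\pi(u-u_b)]$, as a principal value, and $B^\pm=i/[2\pi(v-u_b\pm i0)]$. Substitution in (\ref{sol}) yields
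\be
y^\pm=\frac{2i}{\pi}\sum_b\epsilon_b\,k_b(\rho\mp i0),\qquad
k_b(\rho)=\frac{1}{s_b^4\,(\rho-\rho_b)^2},\qquad s_b=u_b-u,\quad\rho_b=\frac2{s_b}.
\ee
The trilinear part of $(w\cdot y)(\partial_\rho y)^2$ is $2(2i/\pi)^3\epsilon_1^i\epsilon_2^j\epsilon_3^lM_{ijl}$, where
\be
M_{ijl}=w_i\delta_{jl}\,k_1\,\partial_\rho k_2\,\partial_\rho k_3+w_j\delta_{il}\,k_2\,\partial_\rho k_1\,\partial_\rho k_3+w_l\delta_{ij}\,k_3\,\partial_\rho k_1\,\partial_\rho k_2 .
\ee
Let $R^{(b)}$ be the residue of $M$ at $\rho=\rho_b$. The difference between the $\rho$ integrals of $M$ on the two sheets is $2\pi i$ times the sum of the residues with $\rho_b>0$, that is, with $u_b>u$. Since $M$ is rational and decays as $\rho^{-8}$, the three residues add up to zero. Times $u<u_1$ thus do not contribute. By (\ref{cum}), the trilinear part of $\ln\cF$ is $-i\,\tilde C_{ijl}\,\epsilon_1^i\epsilon_2^j\epsilon_3^l$. Therefore
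\be\label{C3}
\tilde C_{ijl}(u_1,u_2,u_3)=\frac{32\,\cC}{\pi^2}\left[\int_{u_2}^{u_3}du\,R^{(3)}_{ijl}-\int_{u_1}^{u_2}du\,R^{(1)}_{ijl}\right].
\ee
With $c_b=1/(\rho_1-\rho_b)=s_1s_b/[2(u_b-u_1)]$, the first residue is
\begin{align}
R^{(1)}_{ijl}=\frac{12\,c_2^2c_3^2}{(s_1s_2s_3)^4}\Big[&-w_i\delta_{jl}\,c_2c_3(c_2+c_3)+w_j\delta_{il}\,c_3\,(c_2^2+2c_2c_3+2c_3^2)\nonumber\\
&+w_l\delta_{ij}\,c_2\,(c_3^2+2c_2c_3+2c_2^2)\Big],
\end{align}
and $R^{(3)}$ follows by the exchange $(u_1,i)\leftrightarrow(u_3,l)$. The integrands $R^{(3)}$ and $-R^{(1)}$ have the same double pole at $u=u_2$, because $R^{(2)}$ is regular there. The integral across this pole is a Hadamard finite part, as required by the principal value in $A$.

As a check, let $u_3\to u_2$. In the range $u_3-u_2\ll s_2\ll u_2-u_1$ we have $c_2\simeq c_3\simeq-s_2/2$, and the integral produces a logarithm:
\be\label{log}
\tilde C_{ijl}\simeq-\frac{3\,\cC}{\pi^2}\,\frac{\ln(u_3-u_2)}{(u_2-u_1)^4}\,\Big[5\,(w_j\delta_{il}+w_l\delta_{ij})-2\,w_i\delta_{jl}\Big].
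\ee
In the operator product expansion this logarithm comes from the anomalous dimensions of the bilinears $F_jF_l$. At leading order their connected correlator with $F_i$ is the mean force times the two-point function,
\be
\frac{6\,\cC^2}{\pi\,(u_2-u_1)^4}\,(w_j\delta_{il}+w_l\delta_{ij}).
\ee
We compare the two expressions in three spatial dimensions, with $2\pi\cC=\sqrt\lambda$. The anomalous dimension is $-5/\sqrt\lambda$ in the symmetric traceless channel and $-2/\sqrt\lambda$ in the singlet channel. These are the values extracted in~\cite{GRT} from the Euclidean four-point function on the straight Wilson line.

\end{document}
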